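\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}_*}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\barY}{\overline{Y}}

\begin{document}

\title{Optimal multilevel Monte Carlo for Gaussian rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian rough paths, fractional Brownian motion, L\'evy area, multilevel Monte Carlo}
\subjclass[2020]{60L20, 60G15, 60H35, 65C05, 65C30}

\begin{abstract}
Consider a differential equation driven by Gaussian noise with stationary increments and concave variance function, of roughness $\rho\in(1,2)$. Bayer, Friz, Riedel and Schoenmakers showed that Lipschitz functionals of the solution can be integrated to accuracy $\varepsilon$ at cost $\varepsilon^{-\theta}$, for any $\theta>2\rho/(2-\rho)$. We lower the exponent to $2\rho$ and show that this is optimal. For fractional Brownian motion, the exponent $1/(2H-1/2)$ becomes $1/H$ for all $H\in(1/4,1/2)$. The algorithm replaces the unresolved L\'evy area by independent Gaussian noise, and couples consecutive levels by a bounded number of fast Fourier transforms.
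\end{abstract}

\maketitle

\section{Introduction}

We want to compute $\E f(Y)$, where $f\colon C([0,T],\R^e)\to\R$ is Lipschitz for the supremum norm and $Y$ solves the rough differential equation (RDE)
\begin{equation}\label{rde}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,d\mathbf X^i_t,\qquad Y_0\in\R^e.
\end{equation}
The vector fields are bounded and have ten bounded continuous derivatives. The rough path $\mathbf X$ is the canonical (Wong--Zakai) lift of a process $X$ of the following kind.

\begin{condition}\label{cond}
$X$ is a continuous centered Gaussian process with independent components, and $\E|X^i_t-X^i_s|^2=\sigma_i^2(|t-s|)$. Each $\sigma_i^2$ is concave and nondecreasing on $[0,T]$, and $\sigma_i^2(\tau)\le K\tau^{1/\rho}$ for some $K<\infty$ and $\rho\in[1,2)$.
\end{condition}

Monotonicity is automatic if $\sigma_i^2$ is concave on the half-line. We write $H=1/(2\rho)\in(1/4,1/2]$. The main example is fractional Brownian motion (fBm) with Hurst index $H$.

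This is the setting of the two main theorems of Bayer, Friz, Riedel and Schoenmakers \cite[Theorems 1 and 2]{BFRS}. Building on \cite{DNT,FR14,CLL}, they proved that a simplified Euler scheme has every strong rate below $2H-1/2$. They deduced that the multilevel method of Giles \cite{Gil} reaches mean square error $\varepsilon^2$ at cost $\varepsilon^{-\theta}$ for every $\theta>1/(2H-1/2)$. To our knowledge this is still the best bound for Lipschitz functionals. Its exponent diverges as $H\downarrow1/4$. For $H>1/3$ and smooth functions of $Y_T$, Le\'on, Liu and Tindel \cite{LLT} have since proved every weak rate below $4H-1$ for a modified Euler scheme. Inserted in the complexity theorem of \cite{BFRS}, this gives the exponent $4H/(4H-1)$ for such functions.

The obstruction is the L\'evy area which the grid does not resolve. The rate $2H-1/2$ is exact for the Euler discretization of the area \cite{NTU} and for the modified Euler scheme \cite{LT}. These papers also show that the missing area is asymptotically Gaussian and independent of $X$. This suggests simulating a substitute for it.

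Here is the scheme. Rescale time so that $T=\pi$. A \emph{standard sequence} is a family $(\xi_k)$ with $\xi_{-k}=\overline{\xi_k}$ for which $\xi_0$, $\sqrt2\operatorname{Re}\xi_k$, $\sqrt2\operatorname{Im}\xi_k$, $k\ge1$, are independent standard normal variables. Define $a_0^i=0$ and $a_k^i\ge0$, $k\neq0$, and the tail sums $s_n^{ij}$ by
\begin{equation}\label{coeff}
(a^i_k)^2=-\frac1{2\pi}\int_0^\pi\sigma_i^2(t)\cos kt\,dt,\qquad s_n^{ij}=\sum_{|k|>n}k^2(a_k^ia_k^j)^2.
\end{equation}
With independent standard sequences $\xi^i,\zeta^{ij}$, set
\[
x^i_t=\sum_{|k|\le n}a_k^i\xi_k^ie^{\ii kt},\qquad \dot W^{ij}_t=\sqrt{s_n^{ij}}\sum_{|m|\le n}\zeta_m^{ij}e^{\ii mt},
\]
and consider the ordinary differential equation
\begin{equation}\label{ode}
\dot y=V_0(y)+\sum_{i=1}^dV_i(y)\dot x^i+\sum_{1\le i<j\le d}[V_i,V_j](y)\dot W^{ij},\qquad y_0=Y_0.
\end{equation}
Let $\barY^n$ be its step-4 Euler approximation on $n$ equal steps, interpolated linearly; see \eqref{euler}. Let $\WW_r$ denote the $L^r$-Wasserstein distance between laws of paths, taken with respect to the supremum norm.

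\begin{theorem}[Wasserstein rates]\label{thm:rate}
Assume Condition \ref{cond}. For every $r\in[1,\infty)$ there is a constant $C$ such that, for $n=2,4,8,\dots$,
\[
\WW_r(Y,\barY^n)\le C\,n^{-1/(2\rho)}\sqrt{\log n}.
\]
\end{theorem}

Thus, on a suitable probability space, the strong rate is $H$ instead of $2H-1/2$. A multilevel algorithm needs more than this, since it must \emph{sample} a coupling of consecutive levels which is just as close. We construct such a coupling at cost $\mathcal O(n\log n)$.

We charge unit cost for arithmetic operations, elementary functions, normal random numbers, and evaluations of the $\sigma_i^2$ and of the $V_i$ and their derivatives. Evaluating $f$ at a polygon with $N$ pieces costs $N$. Precomputations are included in the cost.

\begin{theorem}[Multilevel complexity]\label{thm:ml}
Assume Condition \ref{cond} with $\rho\in(1,2)$, and let $f$ be Lipschitz. There is a multilevel estimator of $\E f(Y)$ with mean square error at most $\varepsilon^2$ and cost
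\[
\mathcal O\big(\varepsilon^{-2\rho}\,|\log\varepsilon|^{\rho+1}\big).
\]
It uses equidistant grids with $\mathcal O(\varepsilon^{-2\rho}|\log\varepsilon|^{\rho})$ time steps in total.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Let $Y=X$ be a scalar fBm with $H=1/(2\rho)$. There is $c>0$ such that the following holds for large $n$ and small $\varepsilon$.
\begin{enumerate}
\item[(i)] Every random polygon $Z$ on $n$ equal steps satisfies $\WW_1(Y,Z)\ge c\,n^{-1/(2\rho)}\sqrt{\log n}$.
\item[(ii)] Suppose that a randomized algorithm accesses $f$ only by evaluating it at adaptively chosen polygons, and has mean square error at most $\varepsilon^2$ for every $1$-Lipschitz $f$. Then on the input $f=0$, with probability at least $1/2$, it uses a polygon with at least $c\,\varepsilon^{-2\rho}$ pieces. If it only uses equidistant grids, this bound improves to $c\,\varepsilon^{-2\rho}|\log\varepsilon|^\rho$.
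\end{enumerate}
\end{theorem}

So the complexity exponent for this class of equations is exactly $2\rho$. On equidistant grids, the number of time steps in Theorem \ref{thm:ml} is optimal up to a constant factor. The remaining logarithm in the cost comes from the fast Fourier transform (FFT). For $\rho=1$ the exponent $2$ of \cite{BFRS} was already optimal. Table \ref{tab} compares the exponents; note that $1/H<4H/(4H-1)$ for all $H\in(1/4,1/2)$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & exponent & $H=0.4$ & $H=0.35$ & $H=0.3$ & $H\downarrow1/4$\\ \hline
\cite{BFRS}, Lipschitz $f$ & $1/(2H-1/2)$ & 3.33 & 5 & 10 & $\infty$\\
with \cite{LLT}, smooth $f(Y_T)$ & $4H/(4H-1)$ & 2.67 & 3.5 & -- & --\\
Theorem \ref{thm:ml}, Lipschitz $f$ & $1/H$ & 2.5 & 2.86 & 3.33 & 4\\ \hline
\end{tabular}
\caption{Complexity exponents for equations driven by fBm.}\label{tab}
\end{table}

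Gaussian substitutes for the area are well established for Brownian motion. Wiktorsson \cite{Wik} used conditional Gaussianity to approximate the tail of the Fourier series of the area. Davie \cite{Dav} and Flint and Lyons \cite{FL} obtained improved Wasserstein rates from couplings of Koml\'os--Major--Tusn\'ady type. Gaussian corrections in multilevel methods go back to Dereich \cite{Der} for L\'evy noise; see also \cite{BN}. All these works use independence of increments. For Lipschitz functionals of fBm itself, the exponent $1/H$ is due to Creutzig, Dereich, M\"uller-Gronbach and Ritter \cite{CDMR}, and Theorem \ref{thm:lower} adapts their argument with a distance functional. The new results here are the upper bounds.

We make no claim for the more general, non-stationary covariances treated in the body of \cite{BFRS}. Our constants deteriorate as $H\downarrow1/4$, and we have not tested the method numerically.

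\subsection*{Notation}
From now on $T=\pi$, $n\ge2$ is a power of two, and $\tau=t-s$ for $0\le s<t\le\pi$. We put $\langle m\rangle=1+|m|$ and $\delta_n=n^{-H}\sqrt{\log n}$, and we fix
\[
\tfrac14<\gamma<H,\qquad \max(3,1/H)<p_0<5/(1+H).
\]
Then $p_0<4$. We write $F=\OO(a)$ if $\|F\|_{L^r}\le C_ra$ for every $r<\infty$. Constants never depend on $n$, on times or on Fourier indices. By H\"older's and Minkowski's inequalities, such bounds can be multiplied, summed and integrated. Events are \emph{negligible} if their probability is $\mathcal O(n^{-M})$ for every $M$. The facts (A1)--(A7) are stated in the appendix.

\section{Rough path estimates for Lie-valued drivers}

Let $\mathfrak g=\bigoplus_k\mathfrak g_k$ be the free Lie algebra on $\ee_0,\dots,\ee_d$, inside the tensor algebra. A superscript $(k)$ denotes the component of degree $k$. Let $g\mapsto V_g$ be the algebra homomorphism into differential operators with $\ee_i\mapsto V_i$. For $g\in\mathfrak g$, $V_g$ is a vector field.

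A \emph{driver} is a random smooth path $\Gamma\colon[0,\pi]\to\mathfrak g_1\oplus\dots\oplus\mathfrak g_4$, depending on $n$, with $\dot\Gamma^{(k)}_u=\OO(n^{1-kH})$. We let $y(\Gamma)$ solve $\dot y=V_{\dot\Gamma}(y)$, $y_0=Y_0$, and we set
\[
S(\Gamma)_{s,t}=\sum_{l\ge0}\int_{s<u_1<\dots<u_l<t}\dot\Gamma_{u_1}\cdots\dot\Gamma_{u_l}\,du,
\]
truncated after degree $9$. This is a smooth rough path in the sense of \cite{BFPP}, and in particular a weak geometric $9$-rough path. Since $S(\Gamma)_{s,t}=1+\Gamma_{s,t}+o(\tau)$, (A2) shows that $y(\Gamma)$ is the solution of the RDE driven by $S(\Gamma)$. Directly from the definition,
\begin{equation}\label{small}
S^{(k)}(\Gamma)_{s,t}=\OO(n^{-kH}\,n\tau)\qquad\text{for }k\ge1,\ \tau\le1/n.
\end{equation}
All solutions and Euler approximations below are trivially $\OO(n)$ in supremum norm. Negligible events may therefore be discarded in our error estimates.

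\begin{definition}
A driver is \emph{tame} if $S^{(k)}(\Gamma)_{s,t}=\OO(\tau^{k/4})$ for $k\le9$ and if, for some fixed $\alpha>0$, we have $\exp N_\alpha(S(\Gamma))=\OO(1)$ outside a negligible event. Here $N_\alpha$ is the Cass--Litterer--Lyons counting function for $p=9$.
\end{definition}

By (A1), the flow maps $\Phi_{s,t}$ of a tame driver have a common Lipschitz constant which is $\OO(1)$ outside a negligible event.

Call a pair $(\beta,\epsilon)$, with $\epsilon=\epsilon(n)$, \emph{admissible} if $\beta\in(1/4,1/2]$ and $c\,n^{\beta-2H}\le\epsilon\le Cn^{\beta-1/2-c}$ for some $c>0$. The two pairs we need are $(1/2,n^{1/2-2H}\sqrt{\log n})$ and $(\gamma,\delta_n)$. The next theorem reduces the comparison of solutions to three levels of the signature. The idea of lifting to a high level in order to preserve a rate is that of Friz and Riedel \cite{FR14}.

\begin{theorem}\label{thm:stab}
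Let $\Gamma,\Gamma'$ be drivers with the same component of degree one, let $\Gamma$ be tame, and put $\Delta=S(\Gamma')-S(\Gamma)$. Suppose that $(\beta,\epsilon)$ is admissible and that
\begin{equation}\label{diff}
\Delta^{(k)}_{s,t}=\OO\big(\epsilon\,\tau^{\beta+(k-2)/4}\big)
\end{equation}
for $k=2,3,4$ and $\tau\ge1/n$. Then $\Gamma'$ is tame and $|y(\Gamma)-y(\Gamma')|_\infty=\OO(\epsilon)$.
\end{theorem}

\begin{proof}
Let $2\le k\le4$ and $b=\beta+(k-2)/4\le1$. For $\tau\le1/n$ we have
\[
n^{-kH}n\tau\le n^{-kH}(n\tau)^b\le n^{\beta-2H}\tau^b.
\]
By \eqref{small}, the bound \eqref{diff} thus holds for all $\tau$. Moreover $S^{(k)}(\Gamma')_{s,t}=\OO(\tau^{k/4})$ for $k\le4$. For $\tau\le1/n$ this follows from \eqref{small}, and for $\tau\ge1/n$ from \eqref{diff} and $\epsilon\tau^{\beta-1/2}\le C$.

If a driver has no component of degree $k$, then $S^{(k)}_{u,w}=\mathcal O(|w-u|^2)$ pathwise. Repeated use of Chen's identity then gives
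\begin{equation}\label{dyadic}
S^{(k)}_{s,t}=\sum_{l\ge0}\ \sum_{[u,w]}\ \sum_{a=1}^{k-1}S^{(a)}_{u,v}S^{(k-a)}_{v,w},\qquad v=\frac{u+w}2,
\end{equation}
where $[u,w]$ runs over the $2^l$ dyadic subintervals of $[s,t]$ of generation $l$. For $k\ge5$, both $k/4$ and $\beta+(k-2)/4$ exceed $1$. Since $\Delta^{(1)}=0$, induction on $k$ extends both the bound on $S^{(k)}(\Gamma')$ and \eqref{diff} to all $k\le9$.

In particular $\Delta^{(k)}_{s,t}=\OO(\epsilon\tau^{k/8})$. By (A3), the inhomogeneous $1/9$-H\"older distance $\varrho$ between $S(\Gamma)$ and $S(\Gamma')$ is $\OO(\epsilon)$. As $\epsilon\le Cn^{-c}$, the event $\{\varrho>1\}$ is negligible. Outside it, the $9$-variation controls satisfy $\omega'(s,t)\le C_1(\omega(s,t)+\tau)$ with some $C_1\ge1$. Put $\alpha'=C_1(\alpha+\pi)$. Then $\omega'(s,t)\ge\alpha'$ forces $\omega(s,t)\ge\alpha$, so $N_{\alpha'}(S(\Gamma'))\le N_\alpha(S(\Gamma))$. Hence $\Gamma'$ is tame, and (A1) gives the last claim.
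\end{proof}

\section{Probabilistic convergence results}

\subsection{The noise as a random Fourier series}

Expansions of the following kind are known, see e.g.\ \cite{Nda}. By Condition \ref{cond}, $\sigma_i^2(t)=\int\min(t,u)\,\mu_i(du)$ for a positive measure $\mu_i$ on $(0,\pi]$. Inserting this in \eqref{coeff} gives
\begin{equation}\label{b}
b_k^i:=k^2(a_k^i)^2=\frac1{2\pi}\int(1-\cos ku)\,\mu_i(du)\ge0.
\end{equation}
For $m\neq0$ we have $\int\min(2,|m|u)\,\mu_i(du)=|m|\,\sigma_i^2(2/|m|)$. Since $b^i_0=0$, it follows that
\begin{equation}\label{reg}
|b^i_{k+m}-b^i_k|\le C|m|^{1-2H},\qquad a_k^i\le C\langle k\rangle^{-1/2-H},\qquad s_n^{ij}\le Cn^{1-4H}.
\end{equation}
The cosine series of $\sigma_i^2$ reads $\sigma_i^2(t)=2\sum_k(a_k^i)^2(1-\cos kt)$. We may therefore assume that $X^i_{s,t}=\sum_ka_k^i\xi_k^i(e^{\ii kt}-e^{\ii ks})$.

An \emph{input} is a pair $x=t\,\ee_0+\sum_{i\ge1}x^i\ee_i$, $W=\sum_{1\le i<j}W^{ij}[\ee_i,\ee_j]$ with
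\[
x^i_t=\sum_{|k|\le2n}c_k^i\xi_k^ie^{\ii kt},\qquad \dot W_t^{ij}=\sum_{|m|\le2n}w_m^{ij}\zeta_m^{ij}e^{\ii mt}.
\]
Here the coefficients are deterministic and even, with $0\le c_k^i\le a_k^i$ and $0\le w_m^{ij}\le Cn^{1/2-2H}$. We write $x^0_t=t$. Then $x+W$ is a driver, and (A5) gives
\begin{equation}\label{supx}
|\dot x|_\infty=\OO(n\delta_n)
\end{equation}
on the whole circle $\mathbb T=\R/2\pi\mathbb Z$. For $g\in L^2(\mathbb T)$ let $\|g\|_\nu^2=\sum_m\langle m\rangle^{2\nu}|\hat g_m|^2$. Computing variances, we find for $0\le i\le d$ that
\begin{equation}\label{wiener}
\int_{\mathbb T}g\,dx^i=\OO\big(\min(\|g\|_{1/2-H},\,n^{1/2-H}\|g\|_0)\big),\qquad
\int_{\mathbb T}g\,dW=\OO\big(n^{1/2-2H}\|g\|_0\big).
\end{equation}
By conditioning, these bounds apply to random $g$ which are independent of the integrator.

Say that a random function $g$ on $[s,t]$ has \emph{size} $M$ if $g_u=\OO(M)$ and $g_v-g_u=\OO(M(|v-u|/\tau)^{1/4})$. Sizes multiply under products.

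\begin{lemma}\label{lem:size}
If $g$ has size $M$ and $\beta\in(1/4,1/2]$, then $\|g1_{[s,t]}\|_{1/2-\beta}=\OO(M\tau^\beta)$.
\end{lemma}

\begin{proof}
Put $G=g1_{[s,t]}$ and $\nu=1/2-\beta\in[0,1/4)$. We have $\|G\|_0^2=\OO(M^2\tau)$, which settles the case $\nu=0$. Also $\|G(\cdot+h)-G\|_0^2=\OO(M^2\tau\min(1,h/\tau)^{1/2})$; for $h\le\tau$, the two ends of the interval contribute only $\OO(M^2h)$. For $\nu>0$, insert these bounds in
\[
\|G\|_\nu^2\le C\|G\|_0^2+C\int_0^1\|G(\cdot+h)-G\|_0^2\,h^{-1-2\nu}\,dh.\qedhere
\]
\end{proof}

The next lemma is a variant of the Karhunen--Lo\`eve approximation in \cite[Chapter 15]{FV}, from which we take the martingale argument.

\begin{lemma}\label{lem:base}
For every input, $S^{(k)}(x)_{s,t}=\OO(\tau^{kH})$ for $k\le9$, and $x$ is tame. If $c_k^i=a_k^i1_{|k|\le n}$, then $|y(x)-Y|_\infty\to0$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
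For $k=1$, use \eqref{wiener} and Lemma \ref{lem:size} with $g=1$ and $\beta=H$. A word of length $k\in\{2,3\}$ is either constant or contains some letter $i$ exactly once. In the first case its coordinate is $(x^i_{s,t})^k/k!$. In the second case it is $\int_s^tg\,dx^i$, where $g_u$ is a product of coordinates of $S(x)_{s,u}$ and $S(x)_{u,t}$ which do not involve $x^i$. By induction and Chen's identity, $g$ has size $\tau^{(k-1)H}$, so the integral is $\OO(\tau^{kH})$. For $k\ge4$ use \eqref{dyadic} and $kH>1$.

The covariance of the increments of $x'=(x^1,\dots,x^d)$ is dominated by that of $X$. So the Cameron--Martin space of $x'-x'_0$ embeds contractively in that of $X-X_0$. By (A3) and (A4), the counting function of $x'$ for $p=p_0$ has all exponential moments, uniformly in $n$. Adjoining time and lifting \cite[Chapter 9]{FV} gives
\[
\|S(x)\|_{9\text{-var};[s,t]}\le C\big(\|\mathbf x'\|_{p_0\text{-var};[s,t]}+\tau\big),
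\]
where $\mathbf x'$ is the step-3 lift of $x'$. Enlarging $\alpha$ as in Theorem \ref{thm:stab}, we see that $x$ is tame.

For the last claim let $\mathcal F_n=\sigma(\xi_k^i:|k|\le n,\ 1\le i\le d)$. Condition the piecewise linear approximations of $\mathbf X$ on $\mathcal F_n$ and pass to the limit. This gives $\E[\mathbf X^w_{s,t}|\mathcal F_n]=S^w(x)_{s,t}$ for words $w$ of length at most $3$ with distinct letters. For $i\ne j$ it gives
\[
\E[\mathbf X^{iij}_{s,t}|\mathcal F_n]=S^{iij}(x)_{s,t}+\int_s^tg_n(u-s)\,dx^j_u,\qquad g_n(v)=\sum_{|k|>n}(a_k^i)^2(1-\cos kv).
\]
The last integral equals $\int_s^tg_n'(u-s)\,x^j_{u,t}\,du$. It tends to zero in $L^2$, because $\|g_n'\|_0^2\le Cn^{1-4H}$. By martingale convergence these coordinates of $S(x)_{s,t}$ converge to those of $\mathbf X_{s,t}$. The shuffle identities determine the other coordinates of degree at most $3$. The uniform H\"older bounds and interpolation give convergence in probability in the $1/p_0$-H\"older rough path metric. The solution map of \eqref{rde} is continuous in this metric.
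\end{proof}

\subsection{$L^r$-rates for perturbations of the area}

Fix $x$ as in an input. Let $A$ be $\mathfrak g_2$-valued and centered Gaussian conditionally on $x$, with $\dot A$ a trigonometric polynomial of degree at most $4n$. We write $A\in\GG(\beta,\epsilon)$ if there is an $x$-measurable $Z=\OO(\epsilon)$ such that
\[
\E\Big[\Big|\int_{\mathbb T}g\,dA\Big|^2\,\Big|\,x\Big]\le Z^2\|g\|^2_{1/2-\beta}\qquad\text{for all }g.
\]
We call $A$ an \emph{area noise} if $\dot A_u=\OO(n^{1-2H})$, if $A\in\GG(1/2,n^{1/2-2H}\sqrt{\log n})$, and if
\begin{equation}\label{mean}
\E\Big[\int_s^tA^a_{s,u}\,dA^b_u\,\Big|\,x\Big]=\OO(n^{1/2-4H}\tau^{1/2})
\end{equation}
for any two distinct coordinates $A^a,A^b$ in the basis $[\ee_i,\ee_j]$, $0\le i<j\le d$. Both $0$ and the second component $W$ of an input are area noises.

\begin{theorem}\label{thm:area}
If $A$ is an area noise, then $x+A$ is tame. Let $A'$ be another area noise, jointly Gaussian with $A$ given $x$. If $A'-A\in\GG(\beta,\epsilon)$ for an admissible pair, then
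\[
|y(x+A)-y(x+A')|_\infty=\OO(\epsilon).
\]
\end{theorem}

Note that $A'-A$ may be correlated with $A$, and its covariance may depend on $x$.

\begin{proof}
Put $D=A'-A$ and $\Delta=S(x+A')-S(x+A)$, and let $\tau\ge1/n$. For $2\le k\le4$,
\[
\Delta^{(k)}_{s,t}=\sum_{l+l'=k-2}\int_s^tS^{(l)}(x)_{s,u}\,dD_u\,S^{(l')}(x)_{u,t}+1_{k=4}\int_s^t\big(A'_{s,u}\,dA'_u-A_{s,u}\,dA_u\big).
\]
In the sum, the integrands are $x$-measurable and have size $\tau^{(k-2)H}$. By Lemma \ref{lem:size}, the sum is
\begin{equation}\label{lin}
\OO\big(\epsilon\,\tau^{\beta+(k-2)H}\big).
\end{equation}
Consider the coordinate $(a,b)$ of the last integral. If $a=b$, it equals $\frac12D^a_{s,t}(A^a+A'^a)_{s,t}=\OO(\epsilon\tau^{\beta+1/2})$. If $a\neq b$, then by \eqref{mean} its conditional mean is $\OO(n^{1/2-4H}\tau^{1/2})$. This is $\OO(\epsilon\tau^{\beta+1/2})$, since $n^{1/2-4H}\le n^{-2H}\le n^{\beta-2H}\tau^\beta$. To bound the fluctuation, write the coordinate as
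\[
\int_s^tA'^a_{s,u}\,dD^b_u+\int_s^tA^b_{u,t}\,dD^a_u.
\]
By (A7), applied conditionally on $x$, we may replace $D$ by a conditionally independent copy. The integrands have size $\tau^{1/2}$, so Lemma \ref{lem:size} again gives $\OO(\epsilon\tau^{\beta+1/2})$.

This proves \eqref{diff}. For the pair $(0,A)$, Theorem \ref{thm:stab} and Lemma \ref{lem:base} now show that $x+A$ is tame. For the pair $(A,A')$, Theorem \ref{thm:stab} then gives the estimate.
\end{proof}

\subsection{$L^r$-rates for the removal of high frequencies}

Up to an error $\delta_n$, a small oscillating part of one component acts only through the area it creates.

\begin{theorem}\label{thm:gauge}
Let $(x,W)$ be an input and $1\le j\le d$. Let $R_t=\sum_{|k|\le2n}r_k\chi_ke^{\ii kt}$, where $\chi$ is a standard sequence independent of $(x,W)$ and $0\le r_k=r_{-k}\le Cn^{-1/2-H}$. Put $Q_t=\int_0^tR_u\,[\ee_j,dx_u]$. Then $W+Q$ is an area noise, and
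\[
|y(x+R\ee_j+W)-y(x+W+Q)|_\infty=\OO(\delta_n).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: $W+Q$ is an area noise.} We have $R_u=\OO(n^{-H})$, so $\dot Q_u=\OO(n^{1-2H})$. Given $x$, the integral $\int_{\mathbb T}gR\,dx^i$ has standard deviation at most $C\max_kr_k\,|\dot x|_\infty\|g\|_0$. By \eqref{supx},
\begin{equation}\label{Q}
Q\in\GG\big(1/2,\ n\delta_n\max_kr_k\big),
\end{equation}
which is the required covariance bound. The left side of \eqref{mean} is either zero or
\[
\pm\int_s^t\Big(\int_s^u\varphi(u-v)\,dx^i_v\Big)dx^{i'}_u\quad\text{with }i\ne i',\qquad\varphi(u)=\sum_kr_k^2e^{\ii ku}.
\]
Since $\|\varphi\|_0\le Cn^{-1/2-2H}$, two applications of \eqref{wiener} prove \eqref{mean}.

\emph{Step 2: higher brackets.} Write $\ad=[\ee_j,\cdot\,]$ and define
\[
\dot F=\tfrac12R^2\ad^2\dot x+R\ad\dot W,\qquad \dot G=\tfrac16R^3\ad^3\dot x+\tfrac12R^2\ad^2\dot W.
\]
We compare the drivers $\Gamma=x+W+Q$ and $\Gamma'=\Gamma+F+G$. The first is tame by Theorem \ref{thm:area}. Here $\Delta^{(2)}=0$, $\Delta^{(3)}_{s,t}=F_{s,t}$ and
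\[
\Delta^{(4)}_{s,t}=G_{s,t}+F_{s,t}\,x_{s,t}+\int_s^t[x_{s,u},dF_u].
\]
Since $R$, $W$ and the $x^i$ are independent, \eqref{wiener} gives $F_{s,t}=\OO(n^{1/2-3H}\tau^{1/2})$ and $G_{s,t}=\OO(n^{1/2-4H}\tau^{1/2})$. It also bounds each term of the last integral by $\OO(n^{1/2-3H}\tau^{1/2+H})$, except for the terms $\int_s^tx^i_{s,u}R_u^2\,dx_u^i$ with $i\ge1$. By (A7), applied conditionally on $R$, these obey the same bound after subtraction of the conditional mean
\[
\int_s^tR_u^2\sum_kk\,(c_k^i)^2\sin k(u-s)\,du.
\]
The sine series is bounded in $L^2(\mathbb T)$ because $4H>1$. So this mean is $\OO(n^{-2H}\tau^{1/2})$. For $\tau\ge1/n$ we conclude that
\[
\Delta^{(3)}_{s,t}=\OO(n^{-H}\tau^{2H}),\qquad\Delta^{(4)}_{s,t}=\OO\big(n^{-H}(\tau^{3H}+\tau^{H+1/2})\big).
\]
Theorem \ref{thm:stab} applies with $(\gamma,\delta_n)$. Hence $\Gamma'$ is tame and $|y(\Gamma)-y(\Gamma')|_\infty=\OO(\delta_n)$.

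\emph{Step 3: a Doss--Sussmann transformation.} Let $\phi_r$ be the flow of $V_j$. For a vector field $U$ put $\phi_r^*U=(D\phi_r)^{-1}U\circ\phi_r$. Then $\partial_r\phi_r^*U=\phi_r^*[V_j,U]$ and $|\phi_r^*U|_\infty\le e^{C|r|}|U|_\infty$. Let $y=y(x+R\ee_j+W)$ and $z_t=\phi_{-R_t}(y_t)$. The chain rule and Taylor's formula give
\[
\dot z=(\phi_R^*V_{\dot x+\dot W})(z)=V_{\dot\Gamma'}(z)+\psi,\qquad
|\psi_u|\le Ce^{C|R_u|}\big(|R_u|^4|\dot x_u|+|R_u|^3|\dot W_u|\big)=\OO(n^{1-5H}).
\]
If $\Phi$ is the flow of $\Gamma'$, then
\[
z_t-\Phi_{0,t}(z_0)=\int_0^tD\Phi_{u,t}(z_u)\,\psi_u\,du.
\]
Moreover $|z-y|_\infty\le C|R|_\infty=\OO(\delta_n)$ by (A5), and this also bounds $|z_0-Y_0|$. Since $\Gamma'$ is tame and $1-5H<-H$, we obtain $|y-y(\Gamma')|_\infty=\OO(\delta_n)$.
\end{proof}

\subsection{$L^r$-rates for the Euler scheme}

Let $A$ be an area noise, $\Gamma=x+A$, $N\in\{n,2n\}$ and $t_l=l\pi/N$. With $I$ the identity map of $\R^e$, the step-4 Euler scheme is
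\begin{equation}\label{euler}
\bar y_0=Y_0,\qquad \bar y_{t_{l+1}}=\bar y_{t_l}+\sum_{k=1}^4\ \sum_{i_1,\dots,i_k=0}^dV_{i_1}\cdots V_{i_k}I(\bar y_{t_l})\,S^{i_1\cdots i_k}(\Gamma)_{t_l,t_{l+1}},
\end{equation}
extended by linear interpolation.

\begin{lemma}\label{lem:euler}
We have $|\bar y-y(\Gamma)|_\infty=\OO(\delta_n)$. Given the Fourier coefficients of $\dot\Gamma$, one can compute $\bar y$ at cost $\mathcal O(n\log n)$.
\end{lemma}

\begin{proof}
Fix $H'\in(1/p_0,H)$. We claim that $S^{(k)}(\Gamma)_{s,t}=\OO(\tau^{kH'})$ for $k\le3$. For $\tau\ge1/n$ this follows from Lemma \ref{lem:base} and from \eqref{lin} for the pair $(0,A)$, because $n^{1/2-2H}\sqrt{\log n}\le C\tau^{2H'-1/2}$. For $\tau\le1/n$, each term of $S^{(k)}$ contains at least $k/2$ integrations, and so is $\OO(n^{-kH}(n\tau)^{k/2})=\OO(\tau^{kH})$.

By (A3), the step-3 truncation of $S(\Gamma)$ has $1/p_0$-H\"older norm $\OO(1)$. Its Lyons lift is $S(\Gamma)$, since the latter is pathwise $1/2$-H\"older. Apply (A2) with $\theta=p_0(1+H)\in(4,5)$. It shows that the one-step errors are $\OO(n^{-1-H})$, uniformly in the starting point. We transport them with the flow of the tame driver $\Gamma$ and sum. The maximal error on the grid is therefore $\OO(n^{-H})$. By (A2) and \eqref{supx}, the maximal oscillation of $y(\Gamma)$ over a step is at most $C|\dot x|_\infty/n+\OO(n^{-2/p_0})=\OO(\delta_n)$. This proves the estimate.

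Each coordinate of $S(\Gamma)_{0,t}$ of degree at most $4$ has the form $\sum_{l\le4}t^lP_l(t)$, with trigonometric polynomials $P_l$ of degree $\mathcal O(n)$. Their coefficients and grid values are obtained exactly from a bounded number of FFTs and termwise integrations. Chen's identity then gives the increments.
\end{proof}

\section{Multilevel simulation}

We refine one component of the noise at a time. For a level $\ell\ge d$ let
\[
n=n(\ell)=2^{\lfloor\ell/d\rfloor},\qquad j=1+(\ell\bmod d),\qquad n_i=\begin{cases}2n,&i<j,\\ n,&i\ge j.\end{cases}
\]
Let $(x_\ell,W_\ell)$ be the input with $c_k^i=a_k^i1_{|k|\le n_i}$ and $w_m^{ii'}=(s_N^{ii'})^{1/2}1_{|m|\le N}$, where $N=\min(n_i,n_{i'})$. Let $\barY_\ell$ be the Euler approximation of $y(x_\ell+W_\ell)$ on $n(\ell)$ steps. If $d$ divides $\ell$, this is the path $\barY^{n}$ of the introduction.

\subsection{Coupling consecutive levels}

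\begin{theorem}\label{thm:couple}
Fix $M\ge3$. At cost $\mathcal O(n\log n)$, with $n=n(\ell)$, one can sample a pair $(\barY_{\ell+1},\barY'_\ell)$ such that
\[
|\barY_{\ell+1}-\barY'_\ell|_\infty=\OO(\delta_n),\qquad\WW_r(\barY_\ell',\barY_\ell)\le C_rn^{1-M/(2r)}\quad\text{for all }r\ge1.
\]
\end{theorem}

The proof comes at the end of this subsection, after two lemmas. Write $x=x_\ell$, $W=W_{\ell+1}$ and $x_{\ell+1}=x+R\ee_j$, where $R_t=\sum_{n<|k|\le2n}a_k^j\xi_k^je^{\ii kt}$. Define $Q$ as in Theorem \ref{thm:gauge}. Given $x$, the process $Q$ is Gaussian, but its covariance is random. We shall remove this randomness by a linear map which hardly moves the low frequencies.

Let $\mathcal I$ be the set of pairs $\alpha=(i,m)$ with $1\le i\le d$, $i\ne j$ and $|m|\le4n$. Let $z_l^i=\ii\,l\,c_l^i\xi_l^i$ be the Fourier coefficients of $\dot x^i$. The coefficients of $R\dot x^i$ and their variances are
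\[
\widehat Q_\alpha=\sum_{n<|k|\le2n}a_k^j\,z^i_{m-k}\,\xi_k^j,\qquad v_\alpha=\sum_{n<|k|\le2n}(a_k^j)^2\,b^i_{m-k}1_{|m-k|\le n_i}.
\]
Put $\bar v_\alpha=v_{(i,0)}$. This equals $s_n^{ij}-s_{2n}^{ij}$ for $i<j$ and $0$ for $i>j$. It is exactly the variance which $W_{\ell+1}$ lacks, compared with $W_\ell$, at frequencies $|m|\le n$. Define
\[
\lambda_\alpha=n^{-2H}\langle m\rangle^{1-2\gamma},\qquad\Sigma_\alpha=\max(v_\alpha,\bar v_\alpha)+\lambda_\alpha,\qquad\theta_\alpha=(\lambda_\alpha/\Sigma_\alpha)^{1/2}\le1.
\]
The same letters without index denote the corresponding diagonal matrices. The indicators in $v_\alpha$ and $\bar v_\alpha$ differ for at most $2|m|$ values of $k$. So \eqref{reg} gives
\[
|v_\alpha-\bar v_\alpha|\le Cn^{-2H}|m|^{1-2H}+C|m|n^{-4H}\le C\lambda_\alpha.
\]
With $\nu=(H-\gamma)/2>0$, we therefore have
\begin{equation}\label{Sigma}
0\le\Sigma-v\le C\lambda,\qquad0\le\Sigma-\bar v\le C\lambda,\qquad n^{-4H}\sum_{\alpha\in\mathcal I}\lambda_\alpha^{-1}\le Cn^{-4\nu}.
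\end{equation}

Let $\eta=(\eta_\alpha)$ consist of new independent standard sequences, and put
\[
u=\Sigma^{-1/2}\big(\widehat Q+(\Sigma-v)^{1/2}\eta\big),\qquad B_{\alpha k}=\Sigma_\alpha^{-1/2}a_k^jz^i_{m-k}\quad(n<|k|\le2n).
\]
Distinct entries in one row of $B$, or in one column, are orthogonal in $L^2$. Thus $\E BB^*=v\Sigma^{-1}$. Given $x$, the vector $u$ is centered Gaussian with covariance $I+E$, where
\[
E=BB^*-\E BB^*.
\]
All vectors below are invariant under the conjugation $u_{(i,m)}\mapsto\overline{u_{(i,-m)}}$, and the matrices applied to them commute with it. So these vectors are the Fourier coefficients of real functions. We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{lem:conc}
Let $P$ be the coordinate projection onto a set $\mathcal J\subset\mathcal I$, and let $\vartheta^2=n^{-4H}\sum_{\alpha\in\mathcal J}\Sigma_\alpha^{-1}$. Then $\|PEP\|=\OO(\vartheta\log n)$.
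\end{lemma}

\begin{proof}
Note that $\vartheta\le C$ by \eqref{Sigma}. Delete the rows of $B$ outside $\mathcal J$. By \eqref{reg},
\begin{equation}\label{entries}
\E|B_{\alpha k}|^2\le Cn^{-4H}\Sigma_\alpha^{-1},\qquad\sum_k\E|B_{\alpha k}|^2\le1,\qquad\sum_{\alpha}\E|B_{\alpha k}|^2\le C\vartheta^2.
\end{equation}
The matrices $\E BB^*$ and $\E B^*B$ are diagonal, so (A6) gives $\|B\|=\OO(\sqrt{\log n})$.

By (A7) it suffices to bound $Z=B\widetilde B^*$, where $\widetilde B$ is an independent copy of $B$. We apply (A6) conditionally on $\widetilde B$. The first variance is
\[
\|\E[Z^*Z|\widetilde B]\|\le\|\widetilde B\|^2\,\|\E B^*B\|=\OO(\vartheta^2\log n).
\]
For the second, write the column $\alpha'$ of $Z$ as $G_{\alpha'}\xi$, where $\xi=(\xi_l^i)$ and
\[
(G_{\alpha'})_{(i,m),(i',l)}=1_{i=i'}\,1_{n<|m-l|\le2n}\,\Sigma_{(i,m)}^{-1/2}\,a^j_{m-l}\,\ii\,l\,c_l^i\ \overline{\widetilde B_{\alpha',m-l}}.
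\]
Then $\E[ZZ^*|\widetilde B]=\sum_{\alpha'\in\mathcal J}G_{\alpha'}G_{\alpha'}^*$. Each $G_{\alpha'}$ is a Gaussian matrix whose entries are orthogonal within every row and every column. Its nonzero entries have variances $\E|B_{\alpha,m-l}|^2\,\E|B_{\alpha',m-l}|^2$. By \eqref{entries}, the row and column sums of these variances are at most $Cn^{-4H}\Sigma_{\alpha'}^{-1}$. Hence (A6) gives $\|G_{\alpha'}\|^2=\OO(n^{-4H}\Sigma_{\alpha'}^{-1}\log n)$. Summing over $\alpha'$, we get $\|\E[ZZ^*|\widetilde B]\|=\OO(\vartheta^2\log n)$. So $\|Z\|=\OO(\vartheta\log n)$.
\end{proof}

We may change the coordinate $u_\alpha$ only by about $\theta_\alpha$. For this reason we use an approximate block Cholesky factor, ordered by the size of $\theta_\alpha$, to normalize the covariance.

\begin{lemma}\label{lem:white}
There is an $x$-measurable matrix $U$ with
\[
\|U(I+E)U^*-I\|=\OO(n^{-M-1}),\qquad\|\theta^{-1}(U-I)\|=\OO(1),
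\]
which can be applied to a vector at cost $\mathcal O(n\log n)$.
\end{lemma}

\begin{proof}
For $a=0,1,\dots$ let $P_a$ be the projection onto $\{\alpha:\theta_\alpha\le n^{-a\nu}\}$, and let $\Pi_a=P_a-P_{a+1}$. Then $P_0=I$. Since $\theta_\alpha^2\ge c/n$, we have $P_J=0$ for some $J$ independent of $n$. By \eqref{Sigma} and $\Sigma_\alpha^{-1}=\theta_\alpha^2\lambda_\alpha^{-1}$, the quantity $\vartheta$ belonging to $P_a$ is at most $Cn^{-(a+2)\nu}$. Lemma \ref{lem:conc} yields
\begin{equation}\label{blocks}
\|P_aEP_a\|=\OO(n^{-(a+1)\nu}).
\end{equation}
For a Hermitian matrix $A$, define its block triangular part by
\[
\mathcal LA=\tfrac12\sum_{a<J}\Pi_aA(P_a+P_{a+1}).
\]
Then $\mathcal LA+(\mathcal LA)^*=A$, $\|\mathcal LA\|\le J\|A\|$, and
\begin{equation}\label{tri}
P_a\,\mathcal LA=P_a(\mathcal LA)P_a=\mathcal L(P_aAP_a).
\end{equation}
Run the Newton iteration
\[
U_0=I,\qquad E_q=U_q(I+E)U_q^*-I,\qquad L_q=\mathcal LE_q,\qquad U_{q+1}=(I-L_q)U_q.
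\]
It satisfies $E_{q+1}=L_q(I+E_q)L_q^*-L_qE_q-E_qL_q^*$. Fix $a$ and put $e_q=\|P_aE_qP_a\|$. By \eqref{tri},
\[
e_{q+1}\le3J^2e_q^2(1+e_q),\qquad\|P_a(U_q-I)\|\le\prod_{l<q}(1+Je_l)-1.
\]
For every fixed $q$, \eqref{blocks} now gives $\|E_q\|=\OO(n^{-2^q\nu})$ and $\|P_a(U_q-I)\|=\OO(n^{-(a+1)\nu})$. Take $U=U_q$ with $2^q\nu\ge M+1$. On the range of $\Pi_a$ we have $\theta^{-1}\le n^{(a+1)\nu}$. Summing over $a<J$ proves the second bound.

The vector $v$ and the products with $B$ and $B^*$ are discrete convolutions, up to diagonal factors. So $E$ can be applied by FFT. By induction on $q$, applying $U_q$ or $U_q^*$ takes a number of applications of $E$ and of diagonal matrices which is bounded in terms of $q$ and $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:couple}]
Let $\widehat W_\alpha$ be the $m$-th Fourier coefficient of the coordinate of $\dot W$ along $[\ee_j,\ee_i]$. Define $W'$ by
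\[
g=\bar v^{1/2}Uu,\qquad\widehat W'_\alpha=1_{|m|\le n}\big(\widehat W_\alpha+g_\alpha\big),
\]
leaving the other coordinates of $W$ unchanged. Let $\barY_\ell'$ be the Euler approximation of $y(x+W')$ on $n$ steps. The cost bound follows from Lemmas \ref{lem:euler} and \ref{lem:white}.

\emph{The law.} Given $(x,W)$, the vector $Uu$ is centered Gaussian with covariance $I+E'$, where $\|E'\|=\OO(n^{-M-1})$. If $E'$ were zero, $(x,W')$ would have exactly the law of $(x_\ell,W_\ell)$. The total variation distance between $N(0,I+E')$ and $N(0,I)$ is at most twice the Hilbert--Schmidt norm of $E'$. This is trivial if that norm exceeds $1/2$, and follows from Pinsker's inequality otherwise. Hence $\barY'_\ell$ and $\barY_\ell$ can be coupled to agree outside an event of probability at most $Cn^{-M}$. Both are $\OO(n)$, so H\"older's inequality gives the Wasserstein bound.

\emph{The distance.} Given $x$, the covariance of the Fourier coefficients of $\dot W'$ is a diagonal matrix bounded by $Cn^{1-4H}$, plus a matrix of norm $\OO(n^{-4})$. The left side of \eqref{mean} is thus $\OO(n^{-3}\tau^2)$, and $W'$ is an area noise. It is jointly Gaussian with $W+Q$ given $x$. We claim that
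\begin{equation}\label{claim}
W'-W-Q\in\GG(\gamma,n^{-H}).
\end{equation}
Along $[\ee_j,\ee_0]$ the derivative of this process is $-R$, whose Fourier coefficients have variance at most $Cn^{-1-2H}$. The remaining coefficients form the vector
\[
\widehat D=(\bar v^{1/2}-\Sigma^{1/2})Uu+\Sigma^{1/2}(U-I)u+(\Sigma-v)^{1/2}\eta-1_{|m|>n}(\widehat W+g).
\]
It suffices to show that the conditional covariance of each term, after multiplication of the term by $\lambda^{-1/2}$, has norm $\OO(1)$. The conditional covariances of $u$ and $Uu$ have norm $\OO(1)$. For the first and third terms we use \eqref{Sigma}, and for the second we use Lemma \ref{lem:white}. For the fourth we use that $\lambda_\alpha\ge n^{1-4H}$ when $|m|>n$. This proves \eqref{claim}.

Finally, consider the paths
\[
\barY_{\ell+1},\qquad y(x+R\ee_j+W),\qquad y(x+W+Q),\qquad y(x+W'),\qquad\barY'_\ell.
\]
Consecutive ones differ by $\OO(\delta_n)$, by Lemma \ref{lem:euler}, Theorem \ref{thm:gauge}, Theorem \ref{thm:area} with \eqref{claim}, and Lemma \ref{lem:euler}, respectively.
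\end{proof}

\subsection{Convergence and complexity}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Theorem \ref{thm:couple} with $M=4r$ gives $\WW_r(\barY_\ell,\barY_{\ell+1})\le C\delta_{n(\ell)}$. Summing over $\ell$, we get $\WW_r(\barY^n,\barY^{n'})\le C\delta_n$ for all powers of two $n'\ge n$. By Lemma \ref{lem:euler}, Theorem \ref{thm:area} for the pair $(0,W)$, and Lemma \ref{lem:base}, $\barY^{n'}$ converges to $Y$ in law. The claim follows, because $\WW_r$ is lower semicontinuous under weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ml}]
Assume for now that the numbers \eqref{coeff} are given. This assumption is removed in Section \ref{sec:data}. Let $n_*\ge2$ be a power of two, and let $n_\circ$ be the smallest power of two exceeding $n_*^{1-2H}$. Put $L=d\log_2n_*$ and $\ell_\circ=d\log_2n_\circ$. With independent samples, define
\[
\widehat P=\frac1{N_\circ}\sum_{i=1}^{N_\circ}f\big(\barY_{\ell_\circ}^{(i)}\big)+\sum_{\ell=\ell_\circ}^{L-1}\frac1{N_\ell}\sum_{i=1}^{N_\ell}\big(f(\barY_{\ell+1})-f(\barY'_\ell)\big)^{(i)},
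\]
where $N_\circ=\lceil n_*^{2H}\rceil$ and $N_\ell=\lceil(n_*/n(\ell))^{H+1/2}\rceil$.

By Theorems \ref{thm:rate} and \ref{thm:couple} with $r=1$, the bias is at most $C\delta_{n_*}+Cn_\circ^{1-M/2}$. As $H<1/2$, we can fix $M$ so large that this is $\mathcal O(\delta_{n_*})$. Theorem \ref{thm:rate} also shows that $f(\barY_{\ell_\circ})$ has bounded variance. Therefore
\[
\operatorname{Var}\widehat P\le Cn_*^{-2H}+C\sum_\ell\frac{\delta_{n(\ell)}^2}{N_\ell}\le C\delta_{n_*}^2\Big(1+\sum_\ell\big(n(\ell)/n_*\big)^{1/2-H}\Big)\le C\delta_{n_*}^2.
\]
The total number of time steps is at most
\[
N_\circ n_\circ+3\sum_\ell N_\ell\,n(\ell)\le Cn_*\Big(1+\sum_\ell\big(n(\ell)/n_*\big)^{1/2-H}\Big)\le Cn_*,
\]
and the cost is $\mathcal O(n_*\log n_*)$. The mean square error is at most $Cn_*^{-1/\rho}\log n_*$. This is at most $\varepsilon^2$ for a choice of $n_*$ of order $\varepsilon^{-2\rho}|\log\varepsilon|^\rho$.
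\end{proof}

\subsection{Computing the coefficients}\label{sec:data}

Let $n=n_*$. We show that $\mathcal O(n)$ values of the $\sigma_i^2$ and $\mathcal O(n\log n)$ operations give the numbers \eqref{coeff} accurately enough.

Let $\hat\sigma_i^2$ be the piecewise linear interpolant of $\sigma_i^2$ at $t_l=\pi(l/n)^\kappa$, $0\le l\le n$, where $\kappa=2/(4H-1)\ge2$. Consider a cell $\Lambda=(t_l,t_{l+1})$ with $l\ge1$. On it, $|(\sigma_i^2-\hat\sigma_i^2)'|\le\mu_i(\Lambda)$. For all $u\in\Lambda$ we have $|\Lambda|\le Cn^{-1}u^{1-1/\kappa}$ and $\mu_i(\Lambda)\le Cu^{2H-1}$. Also $\int u^{1/2}\mu_i(du)\le C$, since $\mu_i([u,\pi])\le Ku^{2H-1}$ and $H>1/4$. Hence
\begin{align*}
\|\sigma_i^2-\hat\sigma_i^2\|_{L^1}&\le Ct_1^{1+2H}+\sum_\Lambda|\Lambda|^2\mu_i(\Lambda)\le Cn^{-2},\\
\|(\sigma_i^2-\hat\sigma_i^2)'\|_{L^2}^2&\le Ct_1^{4H-1}+\sum_\Lambda|\Lambda|\,\mu_i(\Lambda)^2\le Cn^{-1}.
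\end{align*}
For $\hat\sigma_i^2$, formula \eqref{b} is a sum over $n$ atoms, whose total mass is polynomial in $n$. The nonequispaced FFT \cite{DR} evaluates it for all $|k|\le n$, to any fixed polynomial accuracy, at cost $\mathcal O(n\log n)$. We thus know each $(a_k^i)^2$ up to $Cn^{-2}$. Subtracting this error bound and taking positive parts, we obtain numbers $\tilde a_k^i\ge0$ with
\[
0\le(a_k^i)^2-(\tilde a_k^i)^2\le Cn^{-2},\qquad|k|\le n.
\]
By Parseval's identity, $s_0^{ij}=\frac1{4\pi}\int_0^\pi(\sigma_i^2)'(\sigma_j^2)'\,dt$. The function $(\hat\sigma_i^2)'$ is the orthogonal projection of $(\sigma_i^2)'$ onto the step functions of the mesh. So the same integral for the interpolants gives a number $\hat s_0^{ij}=s_0^{ij}+\mathcal O(1/n)$. Put
\[
\tilde s_n^{ij}=\Big(\hat s_0^{ij}-\sum_{|k|\le n}k^2(\tilde a_k^i\tilde a_k^j)^2\Big)_+,\qquad\tilde s_N^{ij}=\tilde s_n^{ij}+\sum_{N<|k|\le n}k^2(\tilde a_k^i\tilde a_k^j)^2\quad(N<n).
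\]
Then $|\tilde s_n^{ij}-s_n^{ij}|\le Cn^{-2H}$.

The new numbers satisfy $\tilde a\le a$, the bounds \eqref{reg} for indices up to $n$, and the formula for $s_N^{ij}-s_{2N}^{ij}$. These are the only properties used in Theorem \ref{thm:couple}. That theorem therefore holds for them at all levels $\ell<L$.

It remains to see that the law of $\barY_L$ changes by $\mathcal O(\delta_n)$ in $\WW_r$. Passing from $\tilde a^j$ to $a^j$ amounts to adding an independent term $R\ee_j$ with $r_k\le C/n$. By \eqref{Q}, the associated $Q$ lies in $\GG(\gamma,\delta_n)$. By Theorems \ref{thm:gauge} and \ref{thm:area}, the solution moves by $\OO(\delta_n)$. We do this for $j=1,\dots,d$. Passing from $\tilde s_n$ to $s_n$ changes $W$ by an element of $\GG(\gamma,n^{-H})$, so Theorem \ref{thm:area} applies once more. Lemma \ref{lem:euler} transfers these bounds to the Euler approximations. The bias and variance estimates are thus unchanged, which completes the proof of Theorem \ref{thm:ml}.

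\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mathcal P_n$ be the set of polygons with at most $n$ pieces. Let $\mathcal P_n^{\rm eq}$ be the set of polygons on equidistant grids with at most $n$ steps. We first show that, for large $n$,
\begin{equation}\label{width}
\E\dist(X,\mathcal P_n)\ge c\,n^{-H},\qquad\E\dist(X,\mathcal P_n^{\rm eq})\ge c\,\delta_n.
\end{equation}
If $X$ is within $a$ of an affine function on $[s,t]$, then $|X_t-2X_{(s+t)/2}+X_s|\le4a$. By the moving average representation of fBm, the variance of $X_t$ given the past up to $(s+t)/2$ is at least $c\tau^{2H}$. Let $G$ be standard normal, and fix $k$ cells of the grid with $N$ equal steps. By successive conditioning, the probability that $X$ is within $a$ of an affine function on each of these cells is at most $\PP(|G|\le C_1aN^H)^k$.

An element of $\mathcal P_n$ is affine on at least $n$ of $2n$ equal cells. For small $c_1>0$ we get
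\[
\PP\big(\dist(X,\mathcal P_n)\le c_1n^{-H}\big)\le\binom{2n}n(2C_1c_1)^n\le\tfrac12.
\]
If also $C_1c_1\le1/2$, then
\[
\PP\big(\dist(X,\mathcal P_n^{\rm eq})\le c_1\delta_n\big)\le\sum_{N=1}^n\PP\Big(|G|\le\tfrac12(N/n)^H\sqrt{\log n}\Big)^N.
\]
The terms with $N\le\sqrt n$ are at most $(n^{-H/2}\sqrt{\log n})^N$. For large $n$, the others are at most $(1-n^{-1/4})^{\sqrt n}$. So the sum tends to zero. This proves \eqref{width}, and with it (i).

For (ii), let $\mathcal P$ be either of the two sets, and put $f_\pm=\pm\dist(\cdot,\mathcal P)$ and $m=\E f_+(X)$. Suppose that on the input $f=0$ all evaluations lie in $\mathcal P$ with probability at least $1/2$. On this event the algorithm returns the same value $o$ for $f_+$ and $f_-$. Since $(o-m)^2+(o+m)^2\ge2m^2$, the two mean square errors add up to at least $m^2$. Thus $m^2\le2\varepsilon^2$. By \eqref{width}, this is impossible for $n=\lfloor c\,\varepsilon^{-2\rho}\rfloor$, respectively $n=\lfloor c\,\varepsilon^{-2\rho}|\log\varepsilon|^\rho\rfloor$, if $c$ is small.
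\end{proof}

\appendix

\section{Tools from rough path theory and Gaussian analysis}

We use the rough path norms of \cite{FV}. For a weak geometric $p$-rough path $\mathbf x$, put $\omega(s,t)=\|\mathbf x\|^p_{p\text{-var};[s,t]}$. Let $u_0=0$ and $u_{l+1}=\inf\{u>u_l:\omega(u_l,u)\ge\alpha\}\wedge\pi$. The counting function of \cite{CLL} is $N_\alpha(\mathbf x)=\max\{l:u_l<\pi\}$. The inhomogeneous H\"older distance is
\[
\varrho_{1/p}(\mathbf x,\mathbf x')=\max_{k\le p}\ \sup_{s<t}\ \tau^{-k/p}\big|\mathbf x^{(k)}_{s,t}-\mathbf x'^{(k)}_{s,t}\big|.
\]
Below $p\le9$, and the vector fields are those of \eqref{rde}.

\smallskip\noindent
(A1) \cite[Theorem 4]{BFRS}. For every $\alpha>0$, the RDE solutions driven by $\mathbf x$ and $\mathbf x'$ satisfy
\[
|y-y'|_\infty\le C\big(|y_0-y_0'|+\varrho_{1/p}(\mathbf x,\mathbf x')\big)\exp\big(CN_\alpha(\mathbf x)+CN_\alpha(\mathbf x')\big).
\]
The same bound holds on subintervals.

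\smallskip\noindent
(A2) \cite[Corollary 10.15]{FV}. Let $\theta\in(p,10)$ not be an integer. Then $y_{s,t}$ differs from the step-$\lfloor\theta\rfloor$ Euler increment, formed with the Lyons lift of $\mathbf x$, by at most $C\|\mathbf x\|^\theta_{p\text{-var};[s,t]}$.

\smallskip\noindent
(A3) \cite[Theorems A.12 and A.13]{FV}. Let $b>1/p$, and let $\mathbf x^{(k)}_{s,t}$ and $\mathbf x'^{(k)}_{s,t}$ be $\OO(\tau^{kb})$ for all $k\le p$. Then the $1/p$-H\"older norms of $\mathbf x$ and $\mathbf x'$ are $\OO(1)$. If moreover $\mathbf x^{(k)}_{s,t}-\mathbf x'^{(k)}_{s,t}=\OO(\epsilon\tau^{kb})$ for all $k\le p$, then $\varrho_{1/p}(\mathbf x,\mathbf x')=\OO(\epsilon)$.

\smallskip\noindent
(A4) Put $1/q=H+1/2$. Under Condition \ref{cond}, the Cameron--Martin space of $X-X_0$ embeds continuously in the paths of finite $q$-variation \cite{FGGR}; see also \cite[Section 3]{BFRS}. Let $\mathbf x$ be the lift of any smooth centered Gaussian process with this embedding property. Since $1/p_0+1/q>1$, for $p=p_0$ one has
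\[
\PP(N_\alpha(\mathbf x)>u)\le C\exp(-cu^{2/q}).
\]
Here $\alpha,c,C$ depend only on $d,p_0,q$ and on bounds for the embedding constant and for the moments of $\|\mathbf x\|_{p_0\text{-var}}$; see \cite{CLL} and \cite[Lemma 5 and Corollary 2]{FR13}. Note that $2/q>1$.

\smallskip\noindent
(A5) A centered Gaussian trigonometric polynomial of degree $\mathcal O(n)$ and pointwise variance at most $\varsigma^2$ has supremum $\OO(\varsigma\sqrt{\log n})$. Indeed, by Bernstein's inequality the supremum is at most twice the maximum over a grid of $\mathcal O(n)$ points.

\smallskip\noindent
(A6) \cite[Theorem 1.5]{Tro}. Let $Z$ be a complex $d_1\times d_2$ matrix which depends linearly on a real standard Gaussian vector, and let $\varsigma^2=\max(\|\E ZZ^*\|,\|\E Z^*Z\|)$. Then $\PP(\|Z\|\ge u)\le(d_1+d_2)e^{-u^2/(2\varsigma^2)}$. In particular $\|Z\|=\OO(\varsigma\sqrt{\log n})$ if $d_1+d_2=\mathcal O(n)$.

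\smallskip\noindent
(A7) (Gaussian decoupling.) Let $\mathsf b$ be a real-bilinear map into a normed space, $G$ a centered Gaussian vector and $\widetilde G$ an independent copy. Then
\[
\|\mathsf b(G,G)-\E\mathsf b(G,G)\|_{L^r}\le2\|\mathsf b(G,\widetilde G)\|_{L^r}.
\]
To see this, put $G_\pm=(G\pm\widetilde G)/\sqrt2$, which are again independent copies of $G$. Then use Jensen's inequality and $\mathsf b(G,G)-\mathsf b(\widetilde G,\widetilde G)=\mathsf b(G_+,G_-)+\mathsf b(G_-,G_+)$.

\begin{thebibliography}{CDMR09}

\bibitem[BFRS16]{BFRS} C. Bayer, P. K. Friz, S. Riedel, J. Schoenmakers, \emph{From rough path estimates to multilevel Monte Carlo}, SIAM J. Numer. Anal. 54 (2016); arXiv:1305.5779.

\bibitem[BFPP22]{BFPP} C. Bellingeri, P. K. Friz, S. Paycha, R. Prei\ss, \emph{Smooth rough paths, their geometry and algebraic renormalization}, Vietnam J. Math. 50 (2022).

\bibitem[BN17]{BN} D. Belomestny, T. Nagapetyan, \emph{Multilevel path simulation for weak approximation schemes with application to L\'evy-driven SDEs}, Bernoulli 23 (2017).

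\bibitem[CLL13]{CLL} T. Cass, C. Litterer, T. Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).

\bibitem[CDMR09]{CDMR} J. Creutzig, S. Dereich, T. M\"uller-Gronbach, K. Ritter, \emph{Infinite-dimensional quadrature and approximation of distributions}, Found. Comput. Math. 9 (2009).

\bibitem[Dav14]{Dav} A. M. Davie, \emph{KMT theory applied to approximations of SDE}, in: Stochastic Analysis and Applications 2014, Springer Proc. Math. Stat. 100, 185--201.

\bibitem[Der11]{Der} S. Dereich, \emph{Multilevel Monte Carlo algorithms for L\'evy-driven SDEs with Gaussian correction}, Ann. Appl. Probab. 21 (2011).

\bibitem[DNT12]{DNT} A. Deya, A. Neuenkirch, S. Tindel, \emph{A Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion}, Ann. Inst. Henri Poincar\'e Probab. Stat. 48 (2012).

\bibitem[DR93]{DR} A. Dutt, V. Rokhlin, \emph{Fast Fourier transforms for nonequispaced data}, SIAM J. Sci. Comput. 14 (1993).

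\bibitem[FL15]{FL} G. Flint, T. Lyons, \emph{Pathwise approximation of SDEs by coupling piecewise abelian rough paths}, arXiv:1505.01298.

\bibitem[FGGR16]{FGGR} P. K. Friz, B. Gess, A. Gulisashvili, S. Riedel, \emph{The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory}, Ann. Probab. 44 (2016).

\bibitem[FR13]{FR13} P. K. Friz, S. Riedel, \emph{Integrability of (non-)linear rough differential equations and integrals}, Stoch. Anal. Appl. 31 (2013).

\bibitem[FR14]{FR14} P. K. Friz, S. Riedel, \emph{Convergence rates for the full Gaussian rough paths}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014).

\bibitem[FV10]{FV} P. K. Friz, N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem[Gil08]{Gil} M. B. Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res. 56 (2008).

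\bibitem[LLT23]{LLT} J. A. Le\'on, Y. Liu, S. Tindel, \emph{Euler scheme for SDEs driven by fractional Brownian motions: integrability and convergence in law}, arXiv:2307.06759.

\bibitem[LT19]{LT} Y. Liu, S. Tindel, \emph{First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case}, Ann. Appl. Probab. 29 (2019).

\bibitem[Nda23]{Nda} M. Ndaoud, \emph{Harmonic analysis meets stationarity: a general framework for series expansions of special Gaussian processes}, Bernoulli 29 (2023).

\bibitem[NTU10]{NTU} A. Neuenkirch, S. Tindel, J. Unterberger, \emph{Discretizing the fractional L\'evy area}, Stochastic Process. Appl. 120 (2010).

\bibitem[Tro12]{Tro} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012).

\bibitem[Wik01]{Wik} M. Wiktorsson, \emph{Joint characteristic function and simultaneous simulation of iterated It\^o integrals for multiple independent Brownian motions}, Ann. Appl. Probab. 11 (2001).

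\end{thebibliography}

\end{document}
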